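\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,parskip}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newreptheorem{theorem}{Theorem}

\newcommand{\bdry}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Slicing links up to link homotopy]{Slicing links up to link homotopy in simply connected 4-manifolds}
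\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{link homotopy, link concordance, slice link, Whitney tower}
\subjclass[2020]{57K10, 57K40, 57N70}

\begin{abstract}
Davis, Orson and Park proved that every link in a homology sphere is freely homotopic to a freely slice link. We show that the homotopy can be chosen to keep the components disjoint precisely when Milnor's link homotopy invariants vanish. We also extend their theorem to every compact simply connected topological $4$-manifold with connected boundary. Any link in the boundary is freely homotopic to a slice link, and it is link homotopic to a slice link exactly when its components bound disjoint singular disks. Finally, we prove that every link in a homology sphere is link homotopic to a link that is topologically concordant to a link in $S^3$.
\end{abstract}

\maketitle

%==============================================================
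\section{Introduction}

Crossing changes turn any link in $S^3$ into the unlink. In another $3$-manifold $Y$ the fundamental group can prevent this, and a natural substitute for the unlink is a link that bounds disjoint embedded disks in a $4$-manifold $W$ with $\bdry W=Y$. In this article we determine which links can be deformed to such a link when $W$ is simply connected. We do so both for arbitrary homotopies and for homotopies that keep the components disjoint.

Our method is to transfer the problem to $S^3$. We find a $4$-ball $B\subseteq W$ which meets $Y$ in a handlebody $H$ carrying the fundamental group of $Y$. We call it a \emph{spanning ball}; the definition is in Section~\ref{sec:balls}. A link in $H$ is at once a link in $Y$ and a link in $\bdry B=S^3$, and slice disks for the second are slice disks for the first. Every link in $Y$ can be moved into $H$ without letting distinct components cross, and every crossing change in $S^3$ can be imitated inside $H$. One ball therefore serves for all links in $Y$.

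A link $L\subseteq Y$ is \emph{slice} in $W$ if it bounds a union $D\subseteq W$ of disjoint locally flat disks. It is \emph{freely slice} if in addition $\pi_1(W\sm D)$ has a free basis consisting of one meridian of each component, based by arcs in $Y\sm L$. A \emph{free homotopy} of $L$ is any homotopy of its components in $Y$. A \emph{link homotopy} is one during which distinct components stay disjoint \cite{Milnor54}. We say that $L$ is \emph{4D-homotopically trivial} in $W$ if its components bound continuous maps of disks to $W$ with pairwise disjoint images.

\subsection{Slicing links up to homotopy and link homotopy}

A homology sphere $Y$ bounds a contractible topological $4$-manifold $X$ \cite{Freedman}, unique up to homeomorphism relative to the boundary. Our starting point is the following theorem. For knots it goes back to Austin-Rolfsen \cite{AR}, and its proof for links builds on work of Cha-Kim-Powell \cite{CKP}.

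\begin{theorem}[Davis-Orson-Park {\cite[Theorem 1.1]{DOP}}]\label{thm:DOP}
Let $X$ be a compact contractible topological $4$-manifold. Every link in $\bdry X$ is freely homotopic to a link that is freely slice in $X$.
\end{theorem}

Our main result removes the homological restrictions on $X$ and on its boundary, and decides when the components can be kept apart. Recall that every closed connected oriented $3$-manifold bounds a simply connected $4$-manifold.

\begin{theorem}\label{thm:main}
Let $W$ be a compact simply connected topological $4$-manifold with nonempty connected boundary $Y$, and let $L$ be a link in $Y$.
\begin{enumerate}[leftmargin=0.9cm,font=\upshape]
\item\label{main:free} $L$ is freely homotopic to a slice link. In fact, every map $\coprod_{i=1}^n(D^2,S^1)\to(W,Y)$ is homotopic through maps of pairs to a locally flat proper embedding.
\item\label{main:freely} $L$ is freely homotopic to a freely slice link if and only if each of its components is nullhomologous in $Y$.
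\item\label{main:link} $L$ is link homotopic to a slice link if and only if it is 4D-homotopically trivial in $W$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:DOP} is the contractible case of part~\eqref{main:freely}, and we use it in the proof. In that case we can sharpen part~\eqref{main:link}.

\begin{theorem}\label{thm:sphere}
For a link $L$ in a homology sphere, the following are equivalent.
\begin{enumerate}[leftmargin=0.9cm,font=\upshape]
\item\label{sphere:slice} $L$ is link homotopic to a link that is freely slice in the contractible $4$-manifold $X$.
\item\label{sphere:4D} $L$ is 4D-homotopically trivial in $X$.
\item\label{sphere:mu} All Milnor invariants of $L$ with distinct indices vanish.
\end{enumerate}
\end{theorem}

For $Y=S^3$ this is classical, since all three conditions say that $L$ is link homotopic to the unlink \cite{Milnor54,Giffen,Goldsmith}. In any other homology sphere, link homotopy is much finer than Milnor's invariants. For instance, linking numbers in the universal cover distinguish infinitely many classes of $2$-component links with nullhomotopic components and linking number zero. By Theorem~\ref{thm:sphere}, each of these classes contains a freely slice link.

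We also obtain the sharp quantitative form of Theorem~\ref{thm:DOP}. Following \cite{DOP}, let $n_h(L)$ be the least number of crossing changes that make $L$ 4D-homotopically trivial in $X$.

\begin{corollary}\label{cor:count}
Let $L$ be a link in a homology sphere. Among all generic homotopies from $L$ to a freely slice link, the least number of crossing changes between distinct components is $n_h(L)$.
\end{corollary}

For an $n$-component link this number is at most $\sum_{i<j}|\lk(L_i,L_j)|+C_n$ \cite[Theorem 1.7]{DOP}. Bosman-Davis-Martin-Otto-Vance \cite{BDMOV} showed that $C_n$ may be taken quadratic in $n$.

\subsection{Concordance to links in $S^3$}

Write $X^\circ$ for the complement of an open $4$-ball in $X$. Davis conjectured that every link in $Y=\bdry X$ is topologically concordant in $X^\circ$ to a link in $S^3$ \cite[Conjecture 1.1]{DavisTower}. The smooth analogue is false by work of Levine \cite{Levine}. It is known that every link in $Y$ cobounds with some link in $S^3$ a union of disjoint immersed annuli \cite[Corollary 1.5]{DOP}, a Whitney tower of any given order \cite[Theorem 1.4]{DOP}, or a Whitney tower of any given height \cite[Theorem 1.2]{DavisTower}. In these results the singularities may lie anywhere in $X^\circ$. We show that they can all be confined to a collar of $Y$, beyond which there is an embedded concordance. In particular, the conjecture holds up to link homotopy.

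\begin{theorem}\label{thm:conc}
Let $L$ be a link in a homology sphere $Y$ and let $h\geq0$. There are links $L'\subseteq Y$ and $J\subseteq S^3$ such that
\begin{enumerate}[leftmargin=0.9cm,font=\upshape]
\item $L'$ is link homotopic to $L$;
\item $L'$ is height $h$ Whitney tower concordant to $L$ in $Y\times[0,1]$; and
\item $L'$ and $J$ cobound a union $A\subseteq X^\circ$ of disjoint locally flat annuli, for which $\pi_1(S^3\sm J)\to\pi_1(X^\circ\sm A)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Whitney towers are recalled in Section~\ref{sec:towers}. The theorem leads to the following counterpart of Theorem~\ref{thm:sphere}.

\begin{corollary}\label{cor:tower}
A link in a homology sphere $Y$ bounds a Whitney tower of height $h$ in $X$ if and only if it is height $h$ Whitney tower concordant in $Y\times[0,1]$ to a link that is slice in $X$.
\end{corollary}

\subsection{The smooth category}

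Davis-Orson-Park asked whether Theorem~\ref{thm:DOP} has a smooth analogue when $X$ is smooth \cite[Question 1.3]{DOP}. For knots, Davis gave a positive answer when $X$ has no $3$-handles \cite[Theorem 1.5]{DavisCrossing}. We do not settle the question in general. We do show that it depends on a single link, and that it has a positive answer after a number of stabilizations that depends only on $Y$.

\begin{theorem}\label{thm:smooth}
Let $W$ be as in Theorem~\ref{thm:main} and smooth. Suppose that some link whose components normally generate $\pi_1(Y)$ is smoothly slice in $W$. Then every link in $Y$ is freely homotopic to a smoothly slice link, which can be taken smoothly freely slice if the components are nullhomologous. If $W$ is contractible, then every 4D-homotopically trivial link is link homotopic to a smoothly slice link.

The hypothesis holds if $W$ has a handle decomposition without $3$-handles. It also holds if $\pi_1(Y)$ is normally generated by $r$ elements and $W=V\#\, r(S^2\times S^2)$ for a smooth $4$-manifold $V$.
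\end{theorem}

\subsection*{Organization of the paper}
Sections~\ref{sec:moving} and~\ref{sec:towers} explain how to move a link into a handlebody, first by a link homotopy and then along a Whitney tower. In Section~\ref{sec:balls} we construct spanning balls. In Section~\ref{sec:spheres} we prove the results on homology spheres. In Section~\ref{sec:general} we reduce the simply connected case to the contractible one and prove Theorems~\ref{thm:main} and~\ref{thm:smooth}.

\subsection*{Notation and conventions}
Links are ordered and oriented, and all manifolds are oriented. Unless we say otherwise, $4$-manifolds are topological and embeddings are locally flat. An \emph{immersed surface} is a properly and generically immersed compact surface, and its \emph{components} are the images of the components of its domain. We write $\nu S$ for a closed tubular neighbourhood of $S$. Generic immersions, transversality and normal bundles are available in this category by \cite[Sections 8.2, 9.3 and 9.5]{FQ}; see also \cite{PRT}.

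%==============================================================
\section{Moving links into a handlebody}\label{sec:moving}

We begin with a relative form of the nilpotence argument that underlies Milnor's link group \cite{Milnor54}.

\begin{lemma}\label{lem:algebra}
Let $m_1,\dots,m_n$ be elements of a group $G$, and let $A_i$ be the normal closure of $m_i$. Put $A=A_1\cdots A_n$ and $R=[A_1,A_1]\cdots[A_n,A_n]$. If a subgroup $I\leq G$ contains each $m_i$ and satisfies $IA=G$, then $IR=G$.
\end{lemma}

\begin{proof}
Passing to $G/R$, we may assume that $R$ is trivial. Then $A$ is a product of finitely many abelian normal subgroups, so it is nilpotent by Fitting's theorem. It is generated by the elements $gm_ig^{-1}$. Writing $g=xa$ with $x\in I$ and $a\in A$, we have $gm_ig^{-1}\equiv xm_ix^{-1}$ modulo $[A,A]$. Hence $I\cap A$ maps onto $A/[A,A]$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. Thus $A\leq I$, and so $I=G$.
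\end{proof}

Note that $R$ is normally generated by the commutators $[m_i,gm_ig^{-1}]$ with $g\in G$. We will use the lemma once in dimension three and once in dimension four.

\begin{proposition}\label{prop:engulf}
Let $Y$ be a closed connected $3$-manifold, and let $H\subseteq Y$ be a handlebody such that $\pi_1(H)\to\pi_1(Y)$ is surjective. Then every link in $Y$ is link homotopic to a link in $\Int H$.
\end{proposition}

\begin{proof}
We induct on the number $n$ of components, starting from the empty link. Write $L=K\cup L_n$. By induction $K$ is link homotopic into $\Int H$. A generic link homotopy is a sequence of ambient isotopies and self-crossing changes. Each crossing change takes place near an arc, which can be chosen to miss $L_n$. So the link homotopy of $K$ extends to one of $L$, and we may assume that $K\subseteq\Int H$.

Let $G=\pi_1(Y\sm K)$, let $I$ be the image of $\pi_1(H\sm K)$ in $G$, and let $m_1,\dots,m_{n-1}\in I$ be meridians. The subgroup $A$ of Lemma~\ref{lem:algebra} is the kernel of $G\to\pi_1(Y)$. The maps $\pi_1(H\sm K)\to\pi_1(H)\to\pi_1(Y)$ are surjective, so $IA=G$ and hence $IR=G$. After basing, $L_n$ therefore differs from a loop in $H\sm K$ by a finite product of conjugates of elements $[m_i,gm_ig^{-1}]^{\pm1}$.

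As Milnor observed \cite{Milnor54}, multiplying $L_n$ by such a conjugate does not change the link homotopy class of $K\cup L_n$. Indeed, the multiplication can be performed in a ball that meets the link in two strands of $L_i$ and one strand of $L_n$. There we insert the Borromean pure braid in which the strand of $L_n$ follows the commutator of the meridians of the other two. This braid is undone by crossing changes between the two strands of $L_i$. After finitely many such steps, $L_n$ is homotopic in $Y\sm K$ to a knot in $\Int H$.
\end{proof}

The next lemma allows us to imitate a homotopy in the complement of a graph.

\begin{lemma}\label{lem:imitate}
Let $Z$ be a regular neighbourhood of a finite graph in a closed $3$-manifold $V$, and put $N=V\sm\Int Z$. Suppose that a link $L\subseteq\Int N$ is freely homotopic in $V$ to a link $J$. Then $L$ is freely homotopic in $N$ to a link that is isotopic in $V$ to $J$. The same holds with link homotopy in place of free homotopy.
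\end{lemma}

\begin{proof}
By induction, it suffices to treat the case that $J$ is obtained from $L$ by an ambient isotopy of $V$ followed by one crossing change. The crossing change is specified by a framed arc with endpoints on the link. Pull this arc back by the ambient isotopy, so that its endpoints lie on $L$. By general position it misses the graph, so an isotopy fixing $L$ moves it into $\Int N$. The crossing change along the new arc takes place in $N$, involves the same components, and yields a link isotopic in $V$ to $J$.
\end{proof}

In dimension four, the relations in $R$ can be imposed by Casson's finger moves \cite{CassonLectures}. Recall their effect. If $m$ and $m'$ are based meridians of an immersed surface $S\subseteq M$, then a finger move along the arc formed by their basing paths replaces $\pi_1(M\sm S)$ by its quotient by the normal closure of $[m,m']$. The two new double points are paired by an embedded framed Whitney disk whose interior misses the surface.

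\begin{lemma}\label{lem:finger}
Let $M$ be a compact connected $4$-manifold, and let $N\subseteq\bdry M$ be a compact connected codimension zero submanifold such that $\pi_1(N)\to\pi_1(M)$ is surjective. Let $S\subseteq M$ be an immersed surface each of whose components meets $\Int N$. After finitely many finger moves, each from a component of $S$ to itself, the map $\pi_1(N\sm S)\to\pi_1(M\sm S)$ is surjective.
\end{lemma}

\begin{proof}
Let $G=\pi_1(M\sm S)$ and let $I$ be the image of $\pi_1(N\sm S)$. Then $I$ contains a meridian $m_i$ of each component and maps onto $\pi_1(M)=G/A$. By Lemma~\ref{lem:algebra}, we have $IR=G$. Since $G$ is finitely generated, $I$ already maps onto the quotient of $G$ by the normal closure of finitely many commutators $[m_i,gm_ig^{-1}]$. Perform the corresponding finger moves.
\end{proof}

%==============================================================
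\section{Whitney towers with a free boundary}\label{sec:towers}

We use the symmetric Whitney towers of Cochran-Orr-Teichner \cite{COT}, indexed so that the base surface has height zero.

\begin{definition}
A \emph{Whitney tower of height $h$} with \emph{base} an immersed surface $T_0$ is a sequence $T_0,T_1,\dots,T_h$ with the following properties for $j\geq1$. The stage $T_j$ is a generically immersed union of framed Whitney disks, with disjoint embedded boundaries, that pair all the double points of $T_{j-1}$. The interiors of these disks miss $T_0\cup\dots\cup T_{j-1}$.

A link \emph{bounds} a tower if the base is a union of disks bounded by its components. Two links in $Y$ are \emph{height $h$ Whitney tower concordant in $Y\times[0,1]$} if their corresponding components, placed at the two ends, cobound annuli forming the base of a tower of height $h$.
\end{definition}

The following proposition comes from the method of Davis \cite[Sections 3 and 4]{DavisTower}, which refines \cite[Section 5]{DOP}. We include a proof because we need it for other ambient manifolds, and because we need its last sentence.

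\begin{proposition}\label{prop:tower}
Let $M$, $N$ and $S$ be as in Lemma~\ref{lem:finger}, and let $h\geq0$. Then $S$ is homotopic to the base $S'$ of a Whitney tower of height $h$, by a homotopy that moves $\bdry S$ only inside $\Int N$. If the components of $S$ are pairwise disjoint, then we can arrange that those of $S'$ are too, and that $\bdry S$ changes by a link homotopy.
\end{proposition}

\begin{proof}
We induct on $h$, for all $M$, $N$ and $S$ at once. There is nothing to prove if $h=0$, so let $h\geq 1$. Put $M'=M\sm\Int\nu S$ and $N'=N\cap M'$. Both are connected, and by Lemma~\ref{lem:finger} we may assume that $\pi_1(N')\to\pi_1(M')$ is surjective.

For each double point $p$, choose two arcs on $S$ that leave $p$ along different sheets and end on $\bdry S\cap\Int N$. We can choose all these arcs to be embedded and disjoint in the domain of $S$, and to pass through no other double points. A thin strip in $\nu S$ joins the union of the two arcs at $p$ to an arc $\beta_p\subseteq\bdry M'$ with endpoints on $\bdry N'$. By surjectivity, $\beta_p$ is homotopic in $M'$, relative to its endpoints, to an arc $\alpha_p\subseteq N'$. By general position the $\alpha_p$ are properly embedded and disjoint, and the circles $\alpha_p\cup\beta_p$ bound disks $\Delta_p$ forming an immersed surface in $M'$.

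Apply the inductive hypothesis to $M'$, $N'$ and $\bigcup_p\Delta_p$. This changes the disks and the arcs $\alpha_p$, but not the arcs $\beta_p$. Afterwards $\bigcup_p\Delta_p$ is the base of a tower of height $h-1$ in $M'$. Together with its strip, $\Delta_p$ is a relative Whitney disk for $p$ in the sense of \cite[Definition 2.1]{DOP}, and its interior misses $S$.

Now perform the partial relative Whitney trick along each $\alpha_p$; see \cite[proof of Lemma 5.5]{DOP} and \cite[Section 3]{DavisTower}. This is a homotopy of $S$, supported in an arbitrarily small neighbourhood of $\alpha_p$, that pushes the strand of $\bdry S$ at one end of $\alpha_p$ along the arc and through the strand at the other end. It creates exactly one new double point $p'$, and turns the relative Whitney disk into a framed Whitney disk pairing $p$ with $p'$. There is no framing obstruction: the Whitney framing along the two arcs on $S$ extends over the relative Whitney disk, and we use its restriction to $\alpha_p$ to guide the push. The supports miss the double points of $\bigcup_p\Delta_p$ and all higher stages. We obtain a tower of height $h$.

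Finally, suppose that the components of $S$ are disjoint. The finger moves of Lemma~\ref{lem:finger} preserve this, so each $p$ is a self-intersection of a component. Then so is each $p'$, and $\bdry S$ changes only by self-crossing changes.
\end{proof}

%==============================================================
\section{Spanning balls}\label{sec:balls}

In this section $W$ is a compact simply connected $4$-manifold with nonempty connected boundary $Y$, and $W^\circ$ is the complement of an open $4$-ball in its interior.

\begin{definition}
A \emph{spanning ball} in $W$ is a $4$-ball $B\subseteq W$ such that
\begin{itemize}[leftmargin=0.9cm]
\item $H=B\cap Y$ is a handlebody in $\bdry B$, and $\pi_1(H)\to\pi_1(Y)$ is surjective;
\item $H'=\bdry B\sm\Int H$ is a handlebody, properly embedded and locally flat in $W$.
\end{itemize}
Let $E$ be the closure of $W\sm B$, so that $W=B\cup_{H'}E$. We call $B$ \emph{free} if $\pi_1(H')\to\pi_1(E)$ is an isomorphism. For a link $L\subseteq\Int H$, we write $L^B$ for the same link regarded in $\bdry B=S^3$.
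\end{definition}

Spanning balls are built from slice disks. Parallel copies of slice disks are used in a related way in \cite[Section 2]{DavisCrossing}.

\begin{lemma}\label{lem:ball}
Suppose that $\Gamma\subseteq Y$ is slice in $W$ and that its components normally generate $\pi_1(Y)$. Then $W$ has a spanning ball. If $W$ and the slice disks are smooth, the ball can be taken smooth.
\end{lemma}

\begin{proof}
Let $\Delta$ be the union of the slice disks. The group $\pi_1(Y)$ is finitely generated, so it is generated by finitely many conjugates of components of $\Gamma$. The disks have trivial normal bundles, so we may enlarge $\Delta$ by disjoint parallel copies. We can therefore assume that there are arcs $\beta_i$ from a basepoint $y$ to the components $\Gamma_i$ such that the resulting based loops generate $\pi_1(Y,y)$. By general position the arcs are embedded, meet each other only at $y$, and meet $\Gamma$ only at their endpoints. Let $H$ be a regular neighbourhood of $\Gamma\cup\bigcup_i\beta_i$ containing $\nu\Delta\cap Y$ in its interior.

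Attach an external collar $Y\times[0,1]$ to $W$ along $Y\times\{0\}$, and identify the result with $W$. Set
\[
B=\nu\Delta\cup(H\times[0,1]).
\]
Thus $B$ is obtained from the $1$-handlebody $H\times[0,1]$ by attaching $2$-handles that geometrically cancel its $1$-handles, so it is a $4$-ball. Up to a collar, $H'$ is the result of integral surgery on $H$ along $\Gamma$. Now $H$ is a boundary connected sum of solid tori with cores $\Gamma_i$, and integral surgery on the core of a solid torus gives a solid torus whose fundamental group is generated by the meridian of that core. Hence $H'$ is a handlebody, and $\pi_1(H')$ is freely generated by the meridians of the $\Gamma_i$ based along the $\beta_i$.
\end{proof}

\begin{proposition}\label{prop:freeball}
Every compact contractible $4$-manifold $X$ has a free spanning ball.
\end{proposition}

\begin{proof}
Let $Y=\bdry X$ and choose generators $\gamma_1,\dots,\gamma_g$ of $\pi_1(Y,y)$. By Theorem~\ref{thm:DOP} there is a freely slice link $\Gamma$ with $\Gamma_i$ freely homotopic to $\gamma_i$. Choose slice disks $\Delta$ and basing arcs $\beta_i$ so that
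\[
\phi\colon\pi_1(Y\sm\Gamma,y)\longrightarrow\pi_1(X\sm\Delta,y)
\]
takes the based meridians $m_i$ to a free basis. Based along these arcs, the $\Gamma_i$ are only conjugate to the $\gamma_i$, so we must adjust the arcs.

We claim that $\ker\phi$ maps onto $\pi_1(Y,y)$. Given $u\in\pi_1(Y\sm\Gamma,y)$, there is a word $w$ in the $m_i$ with $\phi(w)=\phi(u)$. Then $uw^{-1}$ lies in $\ker\phi$ and has the same image as $u$ in $\pi_1(Y,y)$. The claim follows because $\pi_1(Y\sm\Gamma,y)\to\pi_1(Y,y)$ is surjective.

Preceding $\beta_i$ by a loop in $\ker\phi$ leaves $\phi(m_i)$ unchanged. By the claim, it conjugates the based loop $\Gamma_i$ by any element of $\pi_1(Y,y)$ we wish. So we may assume that $\Gamma_i$ represents $\gamma_i$ when based along $\beta_i$. Apply the construction of Lemma~\ref{lem:ball} to these arcs, without adding parallel copies. The manifold $E$ deformation retracts to the exterior of $\Delta$, and $\pi_1(H')\to\pi_1(E)$ takes the free basis $\{m_i\}$ to a free basis.
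\end{proof}

\begin{lemma}\label{lem:transfer}
Let $B$ be a spanning ball in $W$ and let $L\subseteq\Int H$ be a link.
\begin{enumerate}[leftmargin=0.9cm,font=\upshape]
\item There is a concordance $A\subseteq W^\circ$ from $L$ to $L^B$. If $L^B$ is slice in $B$, then $L$ is slice in $W$.
\item If $B$ is free, then $\pi_1(S^3\sm L^B)\to\pi_1(W^\circ\sm A)$ is an isomorphism. If moreover $L^B$ is the unlink, then $L$ is freely slice in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Slice disks in $B$ with boundary in $\Int H$ are slice disks in $W$. Form $W^\circ$ by removing a smaller concentric ball from $B$. Then $W^\circ=(S^3\times[0,1])\cup_{H'}E$, and we take $A=L^B\times[0,1]$. This proves (1).

If $B$ is free, then by van Kampen's theorem gluing $E$ along $H'$ does not change the fundamental group. This proves the first claim of (2). It also shows that $\pi_1(S^3\sm L^B)\to\pi_1(W\sm D)$ is an isomorphism when $L^B$ is the unlink and $D\subseteq B$ is the standard system of slice disks. The first of these groups has a free basis of meridians. Since $H'$ is a neighbourhood of a graph, their basing arcs can be pushed into $H\sm L\subseteq Y\sm L$.
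\end{proof}

%==============================================================
\section{Links in homology spheres}\label{sec:spheres}

Throughout this section, $Y$ is a homology sphere, $X$ is the contractible $4$-manifold it bounds, and $B\subseteq X$ is a free spanning ball with $B\cap Y=H$. The manifold
\[
Q=X^\circ\cup_Y(-X)
\]
is contractible with boundary a $3$-sphere, so it is homeomorphic to the $4$-ball \cite{Freedman}. Suppose that a link $L\subseteq\Int H$ bounds some configuration of disks in $X$. Placing it in the second piece of $Q$ and attaching the concordance $A$ of Lemma~\ref{lem:transfer}, we see that $L^B$ bounds a configuration with the same singularities in the $4$-ball.

Milnor's invariants \cite{Milnor57} of a link in a homology sphere are defined as in $S^3$, from the longitudes in the nilpotent quotients of the link group. They are invariant under concordance in homology cobordisms \cite{Stallings,CassonMilnor}, and those with distinct indices are invariant under link homotopy \cite{Milnor54,Milnor57}. We use two classical facts about a link in $S^3$. It is link homotopic to the unlink if and only if its Milnor invariants with distinct indices vanish \cite{Milnor54}. This also happens if and only if its components bound disjoint maps of disks in the $4$-ball \cite{Giffen,Goldsmith}; see \cite[Section 1.7]{ST}.

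\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The trace of a link homotopy consists of disjoint singular annuli in a collar. Hence \eqref{sphere:slice} implies \eqref{sphere:4D}, and all three conditions are invariant under link homotopy. By Proposition~\ref{prop:engulf} we may assume that $L\subseteq\Int H$. Consider the further condition
\begin{equation}\label{eq:star}
L^B\text{ is link homotopic in $S^3$ to the unlink.}\tag{$*$}
\end{equation}
The links $L$ and $L^B$ are concordant in $X^\circ$, so they have the same Milnor invariants. Thus \eqref{sphere:mu} is equivalent to \eqref{eq:star}. If \eqref{sphere:4D} holds, then $L^B$ bounds disjoint maps of disks in the $4$-ball $Q$, which gives \eqref{eq:star}.

It remains to show that \eqref{eq:star} implies \eqref{sphere:slice}. Apply Lemma~\ref{lem:imitate} with $V=\bdry B$ and $Z=H'$. It gives a link homotopy inside $H$ from $L$ to a link $K$ such that $K^B$ is the unlink. This is also a link homotopy in $Y$, and $K$ is freely slice in $X$ by Lemma~\ref{lem:transfer}.
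\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
After $n_h(L)$ crossing changes $L$ is 4D-homotopically trivial, and by Theorem~\ref{thm:sphere} it can then be made freely slice by self-crossing changes alone. Conversely, suppose that a generic homotopy from $L$ to a slice link has $k$ crossing changes between distinct components. Capping its trace with the slice disks gives immersed disks for $L$ with $k$ intersections between distinct disks. The least possible number of such intersections is $n_h(L)$ \cite[Proposition 1.6]{DOP}, so $k\geq n_h(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
By Proposition~\ref{prop:engulf} there is a link homotopy from $L$ to a link in $\Int H$. Let $S\subseteq Y\times[0,1]$ be its trace, a union of disjoint immersed annuli. Apply Proposition~\ref{prop:tower} with $M=Y\times[0,1]$ and $N=H\times\{1\}$. We obtain a height $h$ Whitney tower concordance from $L$ to a link $L'\subseteq\Int H$, and $L'$ is still link homotopic to $L$. Set $J=(L')^B$ and apply Lemma~\ref{lem:transfer}.
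\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
A tower concordance to a slice link, capped with slice disks, is a tower of the same height in $X$. Conversely, suppose that $L$ bounds a tower of height $h$ in $X$, and take $L'\subseteq\Int H$ and $J=(L')^B$ as in the previous proof. By stacking, $L'$ bounds a tower of height $h$ in $X$. So $J$ bounds one in the $4$-ball $Q$.

Choose a $3$-ball $U\subseteq\Int H$ that meets each component of $L'$ in one arc. Let $U'=\bdry B\sm\Int U$, let $\sigma$ be the tangle $J\cap U'$, and let $\rho\colon U'\to U$ be a reflection fixing $\bdry U$ pointwise. Define
\[
L''=(L'\sm U)\cup\rho(\sigma)\subseteq\Int H.
\]
Then $(L'')^B$ is the double of $\sigma$, so it bounds the disks $\sigma\times[0,1]$ in the $4$-ball $U'\times[0,1]$. Hence $L''$ is slice in $X$ by Lemma~\ref{lem:transfer}.

On the boundary of the $4$-ball $U\times[0,1]$, consider the link
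\[
\big((L'\cap U)\times\{0\}\big)\cup\big((L'\cap\bdry U)\times[0,1]\big)\cup\big(\rho(\sigma)\times\{1\}\big).
\]
A homeomorphism $\bdry(U\times[0,1])\to S^3$ carries it to $J$, so it bounds a tower of height $h$ in $U\times[0,1]$. The union of this tower with $(L'\sm\Int U)\times[0,1]$ is a height $h$ tower concordance from $L'$ to $L''$. Stack it on the one from $L$ to $L'$.
\end{proof}

%==============================================================
\section{Links in the boundary of a simply connected $4$-manifold}\label{sec:general}

Let $W$ and $Y$ be as in Theorem~\ref{thm:main}. We first write $W$ as a contractible manifold with $2$-handles attached, and then move disks off the handles.

\subsection{Removing the second homology}

We need the disk embedding theorem only in the simply connected case. The conclusion about the complement comes from the geometrically dual spheres constructed in \cite[Theorem A]{PRT}.

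\begin{theorem}[\cite{Freedman}, {\cite[Theorem 5.1A]{FQ}}, \cite{PRT}]\label{thm:DET}
Let $V_1,\dots,V_m$ be immersed disks with disjoint embedded boundaries in a simply connected $4$-manifold $M$. Suppose that there are classes $g_1,\dots,g_m\in H_2(M)$ with $V_j\cdot g_k=\delta_{jk}$ and $g_j\cdot g_k=0$ for all $j,k$. Then there are disjoint locally flat embedded disks in $M$, with the same framed boundaries as the $V_j$, whose union has simply connected complement.
\end{theorem}

The next statement is in the spirit of Boyer's construction and classification of simply connected $4$-manifolds with given boundary \cite{Boyer86,Boyer93}. We give a direct proof.

\begin{proposition}\label{prop:handles}
There is a union $C=C_1\cup\dots\cup C_r\subseteq W$ of disjoint properly embedded locally flat disks, representing a basis of $H_2(W,Y)$, whose exterior $X=W\sm\Int\nu C$ is contractible.
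\end{proposition}

\begin{proof}
The group $H_2(W)$ is free, and the intersection pairing identifies $H_2(W,Y)$ with its dual. By the relative Hurewicz theorem, a basis of $H_2(W,Y)$ is represented by a union $S$ of $r$ immersed disks. By Proposition~\ref{prop:tower}, with $N=Y$ and $h=1$, we may assume that the double points of $S$ are paired by framed immersed Whitney disks whose interiors miss $S$.

In the exact sequence
\[
H_2(W)\longrightarrow H_2(W,W\sm S)\longrightarrow H_1(W\sm S)\longrightarrow0,
\]
the middle group is $H^2(S,\bdry S)\cong\Z^r$ by duality. The first map is given by intersection with the disks, so it is an isomorphism. Hence $H_1(W\sm S)=0$. The group $\pi_1(W\sm S)$ is finitely generated and normally generated by meridians, so it is generated by finitely many based meridians. Perform finger moves, along arcs missing the Whitney disks, to make these commute. The group is then abelian, and therefore trivial. The new double points come with framed Whitney disks whose interiors miss $S$.

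Let $M$ be the exterior of $S$, now simply connected, and let $V_1,\dots,V_m$ be the parts of the Whitney disks lying in $M$. Let $T_j\subseteq M$ be the Clifford torus of one of the two double points paired by $V_j$. These tori are disjoint and embedded, with trivial normal bundles, and they can be oriented so that $V_j\cdot T_k=\delta_{jk}$. Theorem~\ref{thm:DET} therefore applies with $g_k=[T_k]$. We obtain disjoint embedded framed Whitney disks whose complement in $M$ is simply connected. The Whitney moves along them turn $S$ into a union $C$ of disjoint embedded disks.

The meridians of $S$ are nullhomotopic away from $S$ and these Whitney disks. As the Whitney moves take place in small neighbourhoods of the disks, the meridians of $C$ are nullhomotopic in $W\sm C$. They normally generate $\pi_1(X)$, so $X$ is simply connected. Finally, $H_*(W,X)$ is $\Z^r$ concentrated in degree two, and $H_2(W)\to H_2(W,X)$ is an isomorphism. Since $H_3(W)\cong H^1(W,Y)=0$ and $H_4(W)=0$, the manifold $X$ is acyclic. Hence it is contractible.
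\end{proof}

Fix such a $C$ and write $\nu C=C\times D^2$. Then $Z=C\times S^1$ is a union of solid tori in the homology sphere $\bdry X$. Put $N=\bdry X\sm\Int Z$, so that $N=X\cap Y$ and $Y=N\cup(\bdry C\times D^2)$.

\begin{lemma}\label{lem:offhandles}
Let $f_1,\dots,f_n\colon(D^2,S^1)\to(W,Y)$ be maps with disjoint images whose boundaries form a link $L$. They are homotopic, through maps of pairs, to maps $(D^2,S^1)\to(X,\Int N)$ with disjoint images whose boundaries form a link. The homotopy can be chosen to restrict to a link homotopy of $L$ in $Y$.
\end{lemma}

\begin{proof}
We may assume that $L\subseteq\Int N$, and that the $f_j$ are disjoint generic immersions that meet $\nu C$ in finitely many distinct fibres $\{x\}\times D^2$. We treat $i=1,\dots,n$ in turn. At step $i$ we move $f_i$ into $X$, and change the other disks only by finger moves inside $X$.

Let $K=L\sm L_i$, and let $P\subseteq X$ be the part of $\bigcup_{j\neq i}f_j(D^2)$ lying in $X$. Each component of $P$ is an immersed planar surface that meets $\Int N$ in a component of $K$. Apply Lemma~\ref{lem:finger} to $X$, $N$ and $P$, using arcs that miss $f_i$. The disks remain disjoint, and now
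\begin{equation}\label{eq:onto}
\pi_1(N\sm K)\longrightarrow\pi_1(X\sm P)\quad\text{is surjective.}
\end{equation}

Choose $x_k\in\bdry C_k$, and let $\mu_k$ be the circle $\{x_k\}\times S^1\subseteq\bdry N$. Base $L_i$ and the $\mu_k$ in $N\sm K$. The part of $f_i$ lying in $X$ is a planar surface in $X\sm P$. Its boundary consists of $L_i$ and one fibre circle for each point where $f_i$ meets $C$. Such a circle over a point of $C_k$ slides to $\mu_k$ along an arc in $C_k$ that misses the other disks. So in $\pi_1(X\sm P)$ we have an equation
\[
L_i=w,\qquad w=\prod_s g_s\,\mu_{k_s}^{\epsilon_s}\,g_s^{-1},
\]
with one factor for each intersection point, where $\epsilon_s$ is its sign and $C_{k_s}$ is the disk containing it. By \eqref{eq:onto} we can take each $g_s$, and hence $w$, in $\pi_1(N\sm K)$. Let $L_i^*\subseteq\Int N\sm K$ be a knot representing $L_iw^{-1}\in\pi_1(N\sm K)$. It bounds an immersed disk $f_i^*$ in $X\sm P$, and this disk misses $f_j$ for every $j\neq i$.

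Each $\mu_k$ bounds the disk $\{x_k\}\times D^2$ in $Y\sm K$. Using one such disk for each factor of $w$, we obtain a homotopy from $L_i$ to $L_i^*$ in $Y\sm K$. This is a link homotopy of $L$. Glue it to $f_i^*$ and push it slightly into $W$. The result is a disk bounded by $L_i$ whose algebraic intersection with each $C_k$ equals that of $f_i$. The two disks differ by an element of $\pi_2(W)=H_2(W)$ that pairs trivially with a basis of $H_2(W,Y)$, so they are homotopic relative to the boundary. Thus $f_i$ is homotopic to $f_i^*$ through maps of pairs, and we replace $f_i$ by $f_i^*$.
\end{proof}

\subsection{Proof of the main theorem}

For convenience, we repeat the three assertions.

\begin{reptheorem}{thm:main}
Let $W$ be compact and simply connected with nonempty connected boundary $Y$, and let $L$ be a link in $Y$.
\begin{enumerate}[leftmargin=0.9cm,font=\upshape]
\item Every map $\coprod_{i=1}^n(D^2,S^1)\to(W,Y)$ is homotopic through maps of pairs to a locally flat proper embedding. In particular, $L$ is freely homotopic to a slice link.
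\item $L$ is freely homotopic to a freely slice link if and only if each of its components is nullhomologous in $Y$.
\item $L$ is link homotopic to a slice link if and only if it is 4D-homotopically trivial in $W$.
\end{enumerate}
\end{reptheorem}

\begin{proof}
\emph{Part \eqref{main:free}.} Perturb the boundary circles to be embedded, and apply Lemma~\ref{lem:offhandles} to each disk separately. After a further perturbation we have maps of disks to $X$ whose boundaries form a link in $\Int N$. By Theorem~\ref{thm:DOP}, this link is freely homotopic in $\bdry X$ to a link that is slice in $X$. Being slice in $X$ is invariant under isotopy in $\bdry X$. So by Lemma~\ref{lem:imitate} we can take the homotopy to lie in $N\subseteq Y$. Since $X$ is contractible, it extends to a homotopy in $X$ from the given maps to the slice disks. These disks have boundary in $\Int N$, so they are properly embedded in $W$.

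\emph{Part \eqref{main:link}.} The trace of a link homotopy, capped with slice disks, shows that the condition is necessary. Conversely, suppose that it holds. By Lemma~\ref{lem:offhandles}, $L$ is link homotopic in $Y$ to a link $L^*\subseteq\Int N$ that is 4D-homotopically trivial in $X$. By Theorem~\ref{thm:sphere}, $L^*$ is link homotopic in $\bdry X$ to a link that is slice in $X$. By Lemma~\ref{lem:imitate} we can take this link homotopy to lie in $N\subseteq Y$, and the resulting link is slice in $W$.

\emph{Part \eqref{main:freely}.} Suppose that disks $D=D_1\cup\dots\cup D_n$ exhibit a link as freely slice. Then the meridians are a basis of $H_1(W\sm D)$. By the exact sequence $H_2(W)\to\Z^n\to H_1(W\sm D)$, every class in $H_2(W)$ has zero intersection with each $D_i$. Hence $[D_i]=0$ in $H_2(W,Y)$, and $[\bdry D_i]=0$ in $H_1(Y)$. This proves necessity.

Now suppose that the components of $L$ are nullhomologous. By part \eqref{main:free} there is a slice link whose components are freely homotopic to a generating set of $\pi_1(Y)$. So $W$ has a spanning ball $B$ by Lemma~\ref{lem:ball}. This ball need not be free, and we compensate by using Seifert surfaces, as in \cite[Section 4]{DOP}.

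The commutator subgroup of $\pi_1(H)$ maps onto that of $\pi_1(Y)$. Thus each $L_i$ is freely homotopic in $Y$ to the boundary of a map to $H$ from a compact connected oriented surface $F_i$ with one boundary component. Applying general position to a spine, we may take $F=F_1\cup\dots\cup F_n$ to be embedded in $\Int H$, as a union of disks with bands attached.

The abstract surface $F$ also has an embedding in $S^3=\bdry B$ whose boundary is the unlink. Any two embeddings of $F$ in $S^3$ are related by isotopy, by passing bands through bands, and by inserting full twists in bands. The last two moves take place near an arc or a point. As in the proof of Lemma~\ref{lem:imitate}, they can be performed in $H$, up to isotopy in $S^3$. They do not change the free homotopy classes of the curves $\bdry F_i$ in $H$. So we may assume that $K=\bdry F$ is freely homotopic to $L$ in $Y$, that $F\subseteq\Int H$, and that $K^B$ is the unlink.

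Take a basepoint on $\bdry H$. Recording the signed intersections of a loop with the surfaces $F_i$, in order, defines a homomorphism
\[
\theta\colon\pi_1(S^3\sm K^B)\longrightarrow\Phi
\]
to the free group $\Phi$ of rank $n$. The space $H\sm F$ is connected, and meridians based by arcs in it are sent to the standard basis of $\Phi$. The domain of $\theta$ is also free of rank $n$, so the surjection $\theta$ is an isomorphism. Since $H'$ misses $F$, it follows that $\pi_1(H')\to\pi_1(S^3\sm K^B)$ is trivial.

Let $D\subseteq B$ be the standard slice disks for $K^B$, so that $\pi_1(B\sm D)\cong\pi_1(S^3\sm K^B)\cong\Phi$. Applying van Kampen's theorem to $W\sm D=(B\sm D)\cup_{H'}E$ and to $W=B\cup_{H'}E$, we obtain
\[
\pi_1(W\sm D)\;\cong\;\Phi*\big(\pi_1(E)/\langle\!\langle\pi_1(H')\rangle\!\rangle\big)\;\cong\;\Phi*\pi_1(W)\;=\;\Phi.
\]
The meridians chosen above form a free basis, so $K$ is freely slice.
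\end{proof}

\subsection{Smooth slice disks}

Once a spanning ball is given, the slice disks we construct are standard disks in that ball. The smooth statement follows from this observation.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:ball}, $W$ has a smooth spanning ball $B$. Any link in $Y$ is freely homotopic into $H$. By Lemma~\ref{lem:imitate} it is then freely homotopic in $H$ to a link $K$ with $K^B$ the unlink, and $K$ bounds smooth disks in $B$. If the components are nullhomologous, the proof of Theorem~\ref{thm:main}\eqref{main:freely} applied to $B$ gives smooth disks that exhibit $K$ as freely slice.

Suppose that $W$ is contractible and that $L$ is 4D-homotopically trivial. By Proposition~\ref{prop:engulf} we may assume that $L\subseteq\Int H$. The proof of \eqref{eq:star} in Section~\ref{sec:spheres} did not use that the ball is free, so $L^B$ is link homotopic to the unlink. By Lemma~\ref{lem:imitate}, $L$ is link homotopic in $H$ to a link that bounds smooth disks in $B$.

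It remains to verify the hypothesis in the two stated cases. If $W$ has no $3$-handles, then it is obtained from $Y\times[0,1]$ by attaching handles of index at least two. The attaching circles of these $2$-handles normally generate $\pi_1(Y)$, and they bound the disjoint smooth core disks.

In the second case, choose an $r$-component link that normally generates $\pi_1(Y)$. By \cite[Proposition 3.2]{DOP}, after a free homotopy it bounds disjoint smoothly immersed disks in the simply connected manifold $V$. Tube the $i$th disk into $S^2\times\{\mathrm{pt}\}$ in the $i$th summand, using disjoint tubes. It now has the embedded framed dual sphere $\{\mathrm{pt}\}\times S^2$, which misses the other disks. Norman's trick \cite{Norman} removes its double points by tubing into parallel copies of that sphere, and creates no intersections with the other disks. The link is therefore smoothly slice in $W$.
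\end{proof}

\end{document}
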